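\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\newtheorem{prethm}{Theorem}
\renewcommand{\theprethm}{\Alph{prethm}}
\newtheorem{precor}[prethm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\newtheorem{facts}[lem]{Facts and Notation}
\numberwithin{equation}{section}

\title{\Large\textbf{Lipschitz rigidity for scalar curvature in the presence of fibers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
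We prove the scalar curvature rigidity theorems of Llarull and Goette--Semmelmann for Lipschitz maps and $W^{1,p}$-metrics, $p>\dim M$, allowing the domain $M$ to have larger dimension than the target. The target may have non-negative curvature operator and non-zero Euler characteristic, or be a round sphere, or be K\"ahler; its Ricci curvature is assumed positive. The metric and the map turn out to be smooth, and the map is locally the projection of a Riemannian product with Ricci-flat fiber. For spheres and K\"ahler targets it suffices that the metric is continuous. The proof uses index theory only for smooth data, and shows that equality forces the pair of metric and map to solve an Einstein equation coupled to a harmonic map equation.
\end{abstract}

{\scriptsize\noindent\textbf{\textit{Keywords---}} scalar curvature, Lipschitz map, low-regularity metric, Dirac operator, Ricci flow}

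\section{Introduction and main results}

Let $M$ be a closed spin manifold with $\scal_M\ge n(n-1)$. Llarull proved that a smooth $1$-Lipschitz map from $M$ to the unit sphere $S^n$ is an isometry if it has non-zero degree \cite{Lla98}, and a Riemannian submersion if it has non-zero $\hat A$-degree \cite{Lla96}. Goette and Semmelmann extended this to targets of non-negative curvature operator \cite{GS02} and to K\"ahler targets \cite{GS01}. For the first class of targets, Tony \cite{Ton25} weakened the topological hypothesis, and Riedler and Tony \cite{RT26} showed that the submersion is locally a product. For the target $\mathbb{CP}^n$ the product structure was found in \cite{GS01}.

Being $1$-Lipschitz is a metric condition, and Gromov asked whether smoothness is needed in Llarull's theorem \cite{Gro23}. For maps of non-zero degree to even-dimensional spheres, Cecchini, Hanke and Schick \cite{CHS} showed that it is not, and they allowed metrics of class $W^{1,p}$. Further proofs and extensions are due to Lee and Tam \cite{LT}, who allow continuous metrics, to B\"ar \cite{Bar24}, and to Cecchini, Hanke, Schick and Sch\"onlinner \cite{CHSS}.

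These results concern manifolds of equal dimension. The proof in \cite{CHS} passes through quasiregular maps, and the proof in \cite{LT} uses the explicit Ricci flow of the sphere. In the other direction, the proof of the product structure in \cite{RT26} differentiates the map several times. In this article we treat the low-regularity problem for fibers of any dimension and for the targets of Goette and Semmelmann.

Throughout, $M$ and $N$ are closed connected smooth manifolds of dimensions $m\ge n\ge2$, and $g_N$ is a smooth metric on $N$ with $\Ric_N>0$.

\begin{defi}\label{def:essential}
A continuous map $f\colon M\to N$ is \emph{essential} if one of the following holds.
\begin{enumerate}[(I)]
\item The curvature operator $\mathcal R_N$ is non-negative, $w_i(TM)=f^*w_i(TN)$ for $i=1,2$, and
\[
\chi(N)\cdot\deg_{\mathrm{hi}}(f)\neq0\in KO_*(C^*\pi_1(M)).
\]
\item $N$ is the unit sphere of odd dimension, $M$ is spin, and $\deg_{\hat A}(f)\ne0$.
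\item $N$ is K\"ahler, $M$ is oriented, $w_2(TM)=f^*w_2(TN)$, and
$\langle\hat A(M)\,e^{f^*c_1(N)/2},[M]\rangle\neq0$.
\end{enumerate}
\end{defi}

Here $\deg_{\hat A}(f)$ is the $\hat A$-genus of a regular fiber of a smooth map homotopic to $f$. Twisting the Dirac operator of this fiber by the Mishchenko bundle of $M$ gives the higher mapping degree $\deg_{\mathrm{hi}}(f)$ of \cite[Definition~5.2]{Ton25}. The index condition in (I) holds if $\chi(N)\deg_{\hat A}(f)\ne0$. It also holds for the projection $N\times T^k\to N$ if $\chi(N)\neq0$; see \cite[Section~5]{Ton25}.

A smooth map between Riemannian manifolds is a \emph{local product projection} if its lift to the universal covers is the projection of a Riemannian product onto its first factor.

\begin{prethm}\label{thm:A}
Let $g$ be a Riemannian metric on $M$ of class $W^{1,p}$, $p>m$. Let $f\colon M\to N$ be an essential Lipschitz map such that $\scal_g\ge\scal_N\circ f$ in the sense of distributions. Suppose that one of the following holds.
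\begin{enumerate}[\upshape(a)]
\item $g\ge f^*g_N$ almost everywhere.
\item $g\ge f^*g_N$ on $\Lambda^2TM$ almost everywhere, and $\scal_N\cdot g_N>2\Ric_N$.
\end{enumerate}
Then the harmonic charts of $g$ form a smooth atlas in which $g$ and $f$ are smooth, and $f$ is a local product projection with Ricci-flat fibers.
\end{prethm}

If $g$ is smooth, this atlas defines the given smooth structure, so $f$ is smooth in the usual sense. If $m=n$, the conclusion is that $f$ is a Riemannian covering.

For a continuous metric $g$ and a continuous function $w$, we say that $\scal_g\ge w$ \emph{in the $C^0$-sense} if $g$ is a uniform limit of smooth metrics $g_j$ with $\scal_{g_j}\ge w-\epsilon_j$ and $\epsilon_j\to0$. Following \cite{Pet03}, $N$ has \emph{non-negative cosectional curvature} if at each point $\mathcal R_N=\sum_\alpha\omega_\alpha\otimes\omega_\alpha$ with decomposable $2$-forms $\omega_\alpha$. Round spheres, convex hypersurfaces of Euclidean space and products of these have this property.

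\begin{prethm}\label{thm:B}
Let $g$ be a continuous Riemannian metric on $M$. Let $f\colon(M,g)\to(N,g_N)$ be an essential $1$-Lipschitz map such that $\scal_g\ge\scal_N\circ f$ in the $C^0$-sense. In case \textup{(I)} assume that $N$ has non-negative cosectional curvature. Then there are a smooth metric $\bar g$ on $M$ and a distance preserving homeomorphism $\psi\colon(M,g)\to(M,\bar g)$ such that $f\circ\psi^{-1}$ is a local product projection with Ricci-flat fibers.
\end{prethm}

\begin{precor}\label{cor:C}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item Let $M$ be spin, with a continuous metric $g$ satisfying $\scal_g\ge n(n-1)$ in the $C^0$-sense. If $f\colon(M,g)\to S^n$ is $1$-Lipschitz and $\deg_{\hat A}(f)\neq0$, then $(M,g)$ is isometric as a metric space to $S^n\times F$, where $F$ is a smooth Ricci-flat manifold, and $f$ is the projection.
\item Let $(N,g_N)$ be K\"ahler with $\Ric_N>0$. If a continuous metric $g\ge g_N$ satisfies $\scal_g\ge\scal_N$ in the $C^0$-sense, then $g=g_N$.
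\end{enumerate}
\end{precor}

\begin{ex}[The curvature hypotheses]
Some condition like $\Ric_N>0$ is needed, because a large flat torus has many non-smooth $1$-Lipschitz maps of degree one onto a small one. The extra condition in (b) excludes $S^2$, which has non-smooth area preserving bi-Lipschitz homeomorphisms.
\end{ex}

\begin{rem}[What is not proved]
We do not know whether Theorem~\ref{thm:B} holds for all targets in case (I), or for area non-increasing maps. We also do not treat the recent smooth results for non-spin domains \cite{WWXZ}, or targets of vanishing Euler characteristic other than those in (II) and (III).
\end{rem}

\subsection{Structure of the article}
Section~\ref{sec:sketch} outlines the argument, and Section~\ref{sec:prelim} collects preliminaries. In Section~\ref{sec:spectral} we derive a spectral inequality that holds for all metrics and all maps in an essential homotopy class. Section~\ref{sec:EL} obtains elliptic equations from its equality case, and Section~\ref{sec:flow} does the same for continuous metrics by means of a flow. The main results are deduced in Section~\ref{sec:end}.

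\section{Sketch of the proof of Theorem~\ref{thm:A}}\label{sec:sketch}

Suppose first that $N$ is a round sphere. Regard $\gamma=\Ric_N$ as a second Riemannian metric on $N$, as in \cite{DK84}, and write $|df|^2_{g,\gamma}$ for the energy density of $f\colon(M,g)\to(N,\gamma)$. Llarull's argument shows that
\[
4\nabla^*\nabla+\scal_g-|df|^2_{g,\gamma}
\]
is never a positive operator on functions. This holds for every smooth metric and every smooth essential map, contracting or not, and it passes to limits.

Under the hypotheses of Theorem~\ref{thm:A} the potential of this operator is non-negative, so it vanishes. Hence $(g,f)$ maximizes the lowest eigenvalue, and is a critical point of
\begin{equation}\label{eq:action}
\mathcal S(g,f)=\int_M\bigl(\scal_g-|df|^2_{g,\gamma}\bigr)\,d\mu_g .
\end{equation}
This is the perturbation argument of Bourguignon and Kazdan--Warner \cite{KW75}, applied to the map as well as to the metric. The Euler--Lagrange equations say that $\Ric_g=f^*\gamma$ and that $f$ is harmonic with respect to $\gamma$. They are elliptic in harmonic coordinates, which gives smoothness, and the Bochner formula then shows that $df$ is parallel.

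For a general target the Dirac operator produces a function $\Phi$ in place of the energy density. The two agree to first order at Riemannian submersions, so the Euler--Lagrange equations are the same.

For continuous metrics $\mathcal S$ is not defined, and we use instead the Ricci flow coupled with the harmonic map flow \cite{Mul12}, again with target metric $\gamma$. The idea of proving Lipschitz rigidity by flowing both the metric and the map is due to Lee and Tam \cite{LT}. In our version the target is fixed, and the products that we are looking for are stationary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curvature of Sobolev metrics}

Fix $p>m$ and a smooth background metric $g_0$ with connection $\nabla^0$. The $W^{1,p}$-metrics form an open subset of the Banach space of symmetric $2$-tensors of class $W^{1,p}$. We use distributional curvature as in \cite{LL15}.

\begin{facts}\label{facts}
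\leavevmode
\begin{enumerate}[(1)]
\item For smooth $g$ and $h$ put $\langle\!\langle\Ric_g,h\rangle\!\rangle=\int_M\langle\Ric_g,h\rangle_g\,d\mu_g$. After one integration by parts, the integrand is a polynomial of degree at most two in $(\nabla^0g,\nabla^0h)$ whose coefficients are smooth in $(x,g,h)$. So the pairing extends to a smooth function of $(g,h)\in W^{1,p}\times W^{1,p}$. By approximation it is invariant under coordinate changes of class $W^{2,p}$.
\item Put $\langle\!\langle\scal_g,\varphi\rangle\!\rangle=\langle\!\langle\Ric_g,\varphi g\rangle\!\rangle$. Then
\[
\langle\!\langle\scal_g,\varphi\rangle\!\rangle=\int_M\bigl(d\varphi(V_g)+F_g\,\varphi\bigr)\,d\mu_{g_0},
\]
where $g\mapsto(V_g,F_g)\in L^p\times L^{p/2}$ is smooth. The inequality $\scal_g\ge w$ means that $\langle\!\langle\scal_g,\varphi\rangle\!\rangle\ge\int_M w\varphi\,d\mu_g$ for all smooth $\varphi\ge0$.
\item We have $H^1(M)\subset L^s(M)$ for $\frac1s=\frac12-\frac1p$. By H\"older's inequality, $v\mapsto\langle\!\langle\scal_g,v^2\rangle\!\rangle$ is therefore a bounded quadratic form on $H^1(M)$, and it depends smoothly on $g$ in the operator norm.
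\item The usual first variation formula extends by continuity to $g,h\in W^{1,p}$:
\begin{equation}\label{eq:EH}
\frac{d}{dt}\Big|_{t=0}\langle\!\langle\scal_{g+th},1\rangle\!\rangle
=-\langle\!\langle\Ric_g,h\rangle\!\rangle+\tfrac12\langle\!\langle\scal_g,\Tr_gh\rangle\!\rangle .
\end{equation}
\item Every point has a $g$-harmonic chart of class $W^{2,p}$, and the components of $g$ in this chart are of class $W^{1,p}$ \cite[Chapter~3]{Tay00}. In such a chart
\begin{equation}\label{eq:harmonic-ric}
\partial_a(g^{ab}\partial_bg_{ij})=-2(\Ric_g)_{ij}+q_{ij}(g,\partial g)
\end{equation}
as distributions, with $q_{ij}$ quadratic in $\partial g$. Indeed, for smooth metrics in any chart this holds up to first derivatives of $g_{jk}g^{ab}\Gamma^k_{ab}$ \cite{DK81}. That identity passes to $W^{1,p}$-limits, and $g^{ab}\Gamma^k_{ab}=0$ in a harmonic chart.
\end{enumerate}
\end{facts}

\subsection{Quadratic forms}

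A bounded quadratic form $Q$ on $H^1(M)$ is \emph{coercive} if $Q(v)\ge c\|v\|_{H^1}^2$ for some $c>0$. Coercivity is an open condition in the operator norm.

\begin{lem}\label{lem:forms}
Let $g$ be a continuous metric and $Q_0(v)=4\int_M|dv|_g^2\,d\mu_g$.
\begin{enumerate}[\upshape(1)]
\item If $\nu$ is a bounded non-negative quadratic form with $\nu(1)>0$, then $Q_0+\nu$ is coercive.
\item If $Q_t$ are non-coercive forms with $\|Q_t-Q_0\|\le C|t|$, then $Q_t(1)\le C't^2$ for small $|t|$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $v=a+w$ with $a$ constant and $w$ of mean zero. By the Poincar\'e inequality, $Q_0(v)\ge c\|w\|^2_{H^1}$. Part (1) follows from this and from $|a|\,\nu(1)^{1/2}\le\nu(v)^{1/2}+C\|w\|_{H^1}$. For (2) and small $|t|$ we have
\begin{align*}
Q_t(v)&\ge a^2Q_t(1)-2C_1|t|\,|a|\,\|w\|_{H^1}+\tfrac c2\|w\|_{H^1}^2\\
&\ge a^2\Bigl(Q_t(1)-\frac{4C_1^2t^2}{c}\Bigr)+\tfrac c4\|w\|^2_{H^1}.
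\end{align*}
As $Q_t$ is not coercive, the bracket is not positive.
\end{proof}

\subsection{Riemannian submersions}

In the smooth setting of case (I), Riedler and Tony obtain the product structure from the identity $\Ric_M=f^*\Ric_N$ together with minimality of the fibers \cite{RT26}. We use the same last step, and note that the identity already implies minimality.

\begin{lem}\label{lem:split}
Let $f\colon(M,g)\to(N,g_N)$ be a smooth Riemannian submersion with $\Ric_g=f^*\Ric_N$. Then $f$ is a local product projection with Ricci-flat fibers.
\end{lem}

\begin{proof}
Let $\tau=\Tr_g\nabla df$, computed with respect to $g_N$. Let $X$ be horizontal, and let $(e_i)$ be an orthonormal basis consisting of horizontal and vertical vectors. Then
\[
\Div(f^*\Ric_N)(X)=(\Div\Ric_N)(dfX)+\Ric_N(\tau,dfX)+\sum_i\Ric_N\bigl(df\,e_i,\nabla df(e_i,X)\bigr).
\]
The last sum is zero, because $df$ vanishes on vertical vectors and $\nabla df$ vanishes on pairs of horizontal vectors \cite{ONe66}. Since $\scal_g=\scal_N\circ f$, the contracted Bianchi identities on $M$ and $N$ show that the two divergence terms agree. So $\Ric_N(\tau,dfX)=0$ for all $X$, and $\tau=0$ because $\Ric_N>0$.

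Now $f$ is harmonic and $|df|^2=n$. The Bochner formula \cite{ES64} gives
\[
0=|\nabla df|^2+\langle\Ric_g,f^*g_N\rangle-\scal_N\circ f=|\nabla df|^2 .
\]
Thus the vertical and horizontal distributions are parallel, and the de Rham theorem gives the splitting. The fibers are Ricci-flat because $\Ric_g$ vanishes on vertical vectors.
\end{proof}

\section{The spectral inequality}\label{sec:spectral}

\subsection{Pointwise estimates}

At a point $x$ where $f$ is differentiable, put
\[
P=P(g,f)=df\circ df^*\in\operatorname{End}(T_{f(x)}N),
\]
where the adjoint is taken with respect to $g$ and $g_N$. Then $P\ge0$ and $|df|^2_{g,\gamma}=\Tr(\Ric_N P)$. The inequalities between the metrics in (a) and (b) mean $P\le1$ and $\Lambda^2P\le1$, respectively. The differential is a Riemannian submersion exactly when $P=1$.

We define a function $\Phi$ on non-negative symmetric endomorphisms $P$ of $TN$. In cases (I) and (II), take an orthonormal eigenbasis of $P$ with eigenvalues $\mu_a^2$, let $K_{ab}\ge0$ be the sectional curvatures of its coordinate planes, and put
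\begin{equation}\label{eq:Phi1}
\Phi(P)=\tfrac12\sum_{a\ne b}(1+\mu_a^2\mu_b^2)K_{ab}=\tfrac12\scal_N+\Tr(\mathcal R_N\circ\Lambda^2P).
\end{equation}
In case (III), let $\rho=J\circ\Ric_N$, let $\|\cdot\|_1$ be the trace norm, and put
\begin{equation}\label{eq:Phi2}
\Phi(P)=\|P^{1/2}\rho P^{1/2}\|_1 .
\end{equation}
In both cases $\Phi$ is continuous and non-negative.

\begin{lem}\label{lem:Phi}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item $\Phi(P)=\Tr(\Ric_NP)+O(|P-1|^2)$ as $P\to1$, uniformly on $N$.
\item Suppose that $P\le1$, or that $\Lambda^2P\le1$ and $\scal_N\cdot g_N>2\Ric_N$. Then $\Phi(P)\le\scal_N$, with equality only for $P=1$.
\item In case \textup{(III)}, $\Phi(P)\le\Tr(\Ric_NP)$ for all $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider \eqref{eq:Phi1} first. Part (1) follows from
\[
\Phi(P)-\Tr(\Ric_NP)=\tfrac12\sum_{a\neq b}(1-\mu_a^2)(1-\mu_b^2)K_{ab}.
\]
For (2) we argue as in \cite{GS02}. The inequality is clear, and equality forces $\mu_a\mu_b=1$ whenever $K_{ab}>0$. Since $\Ric_N>0$, each $a$ has such a partner $b$. This gives $P=1$ if $P\le1$.

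Under the second hypothesis, order the eigenvalues so that $\mu_1\ge\mu_2\ge\cdots$. We have $\sum_{a\ne b,\ a,b\ge2}K_{ab}=\scal_N-2(\Ric_N)_{11}>0$. So equality gives $\mu_a\mu_b=1$ for some distinct $a,b\ge2$, and hence $\mu_2\ge1$. With $\mu_1\mu_2\le1$ this yields $P\le1$, and the previous case applies.

Now consider \eqref{eq:Phi2}. The trace norm is smooth near the invertible matrix $\rho$. As $\rho=J\circ\Ric_N$ is its polar decomposition, the differential there is $B\mapsto\Tr(J^TB)$. So $\Phi(1)=\scal_N$, and the derivative of $\Phi$ at $1$ in the direction $B$ is $\frac12\Tr(J^T(B\rho+\rho B))=\Tr(\Ric_NB)$. This proves (1).

Choose an orthonormal eigenbasis $(e_\alpha,Je_\alpha)$ of $\Ric_N$ with eigenvalues $r_\alpha>0$, so that $\scal_N=2\sum r_\alpha$. The triangle inequality gives
\[
\Phi(P)\le2\sum_\alpha r_\alpha\,|P^{1/2}e_\alpha\wedge P^{1/2}Je_\alpha| .
\]
This implies the inequality in (2). It also implies (3), by $2|u\wedge v|\le|u|^2+|v|^2$. If equality holds in (2), then $\Lambda^2P\le1$ fixes each $e_\alpha\wedge Je_\alpha$. So $P$ preserves the corresponding plane, with eigenvalues $s_\alpha\ge1$ and $s_\alpha^{-1}$. If $P\le1$, then all $s_\alpha=1$. Under the second hypothesis there are at least two planes, and $s_\alpha s_\beta\le1$ for $\alpha\neq\beta$ gives the same conclusion.
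\end{proof}

\subsection{Index theory for smooth data}

For a $W^{1,p}$-metric $g$ and a Lipschitz map $f$, define a bounded quadratic form on $H^1(M)$ by
\[
Q_{g,f}(v)=4\int_M|dv|_g^2\,d\mu_g+\langle\!\langle\scal_g,v^2\rangle\!\rangle-\int_M\Phi(P)\,v^2\,d\mu_g .
\]
Define $Q^E_{g,f}$ in the same way, with $\Tr(\Ric_NP)$ in place of $\Phi(P)$.

\begin{prop}\label{prop:smooth}
Let $g$ be any smooth metric and $f$ any smooth essential map. Then $Q_{g,f}$ is not coercive. For the targets of Theorem~\ref{thm:B}, $Q^E_{g,f}$ is not coercive either.
\end{prop}

\begin{proof}
In each case we use a Dirac operator $D$ with
\[
D^2=\nabla^*\nabla+\tfrac14\scal_g+\mathcal K ,
\]
and, for every $\epsilon>0$, a smooth section $u$ with $\|u\|_{L^2}=1$ and $\|Du\|_{L^2}<\epsilon$. If $\mathcal K\ge-\frac14\Phi(P)$, then Kato's inequality gives $Q_{g,f}(|u|)\le4\epsilon^2$, so $Q_{g,f}$ is not coercive. The same applies to $Q^E_{g,f}$ if $\mathcal K\ge-\frac14\Tr(\Ric_NP)$.

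\emph{Case \textup{(I)}.} Let $D$ act on the bundle that is locally the tensor product of the spinor bundle of $M$, the pull-back of the spinor bundle of $N$, and the flat Mishchenko bundle. Its index is $\chi(N)\deg_{\mathrm{hi}}(f)\ne0$ by \cite[Theorem~5.4]{Ton25}. By \cite[Lemma~3.2]{Ton25} there are smooth sections with $\|u\|=1$ and $\|Du\|<\epsilon$ in the Hilbert module norm. We compose all inner products with a state that takes the value $1$ on $\int_M\langle u,u\rangle$. This gives scalar semi-inner products compatible with the connection, and the argument above applies to them.

Write $\mathcal R_N=\sum\omega_\alpha\otimes\omega_\alpha$. Let $c$ and $\bar c$ be Clifford multiplication by $2$-forms on the two spinor factors, normalized so that a decomposable unit form acts isometrically. Up to a sign that depends on conventions,
\[
\mathcal K=\tfrac12\sum_\alpha c(f^*\omega_\alpha)\,\bar c(\omega_\alpha).
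\]
The two factors are skew-adjoint and commute. The Bianchi identity gives
\[
\sum_\alpha\bar c(\omega_\alpha)^2=-\tfrac12\scal_N,\qquad
\sum_\alpha c(f^*\omega_\alpha)^2=-\tfrac12\sum_{a\ne b}\mu_a^2\mu_b^2K_{ab}.
\]
Completing the square yields $\mathcal K\ge-\frac14\Phi(P)$. This is the estimate of \cite[Section~1]{GS02}, and it needs no bound on $df$.

If $\omega_\alpha=\sqrt{r_\alpha}\,a_\alpha\wedge b_\alpha$ with $a_\alpha,b_\alpha$ orthonormal, then $\Ric_N=\sum r_\alpha(a_\alpha\otimes a_\alpha+b_\alpha\otimes b_\alpha)$, and
\[
\|\mathcal K\|\le\tfrac12\sum_\alpha r_\alpha|f^*a_\alpha\wedge f^*b_\alpha|\le\tfrac14\Tr(\Ric_NP).
\]

\emph{Case \textup{(II)}.} On the spinor bundle of $S^n$ consider the connections $\nabla_X+sX\cdot$ for $s\in[-\frac12,\frac12]$. Their curvature is $1-4s^2$ times that of $\nabla$. The two flat ones differ by a gauge transformation that generates $K^1(S^n)$. Twist the Dirac operator of $M$ by their pull-backs. The spectral flow of this family is $\pm\deg_{\hat A}(f)\ne0$ by \cite[Theorem~2.8]{Get93}; this is the method of \cite{LSW24,Bar24}. So one operator of the family has a kernel. Its curvature term satisfies
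\[
\|\mathcal K\|\le\tfrac14(1-4s^2)\sum_{a\ne b}\mu_a\mu_b .
\]
This is at most $\frac14\Phi(P)$, and at most $\frac14\Tr(\Ric_NP)$.

\emph{Case \textup{(III)}.} As in \cite{GS01}, take a spin$^c$ structure on $M$ whose determinant line bundle is the pull-back of the anticanonical bundle of $N$, with the pulled-back connection. The index is $\langle\hat A(M)e^{f^*c_1(N)/2},[M]\rangle\ne0$, so there is a harmonic spinor. The term $\mathcal K$ is $\pm\frac i2$ times Clifford multiplication by the pull-back of the Ricci form. Hence $\|\mathcal K\|\le\frac14\Phi(P)$. The statement on $Q^E_{g,f}$ follows from Lemma~\ref{lem:Phi}(3).
\end{proof}

\subsection{Rough data}

\begin{prop}\label{prop:rough}
For every $W^{1,p}$-metric $g$ and every essential Lipschitz map $f$, the form $Q_{g,f}$ is not coercive.
\end{prop}

\begin{proof}
Choose smooth metrics $g_j\to g$ in $W^{1,p}$. Embed $N$ in a Euclidean space, mollify $f$ using a partition of unity, and project back to $N$. This gives smooth maps $f_j\to f$ uniformly, with bounded differentials converging almost everywhere. For large $j$ they are homotopic to $f$, hence essential. By dominated convergence, $\Phi(P(g_j,f_j))\to\Phi(P(g,f))$ in $L^{p/2}$. By Facts~\ref{facts}(3), $Q_{g_j,f_j}\to Q_{g,f}$ in norm. Now apply Proposition~\ref{prop:smooth} and the openness of coercivity.
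\end{proof}

\begin{prop}\label{prop:equality}
Under the hypotheses of Theorem~\ref{thm:A}, we have $P=1$ almost everywhere and $\scal_g=\scal_N\circ f=|df|^2_{g,\gamma}$ as distributions. In particular, $Q_{g,f}(v)=4\int_M|dv|_g^2\,d\mu_g$.
\end{prop}

\begin{proof}
The distributions $\scal_g-\scal_N\circ f$ and $\scal_N\circ f-\Phi(P)$ are non-negative, by hypothesis and by Lemma~\ref{lem:Phi}(2). By Proposition~\ref{prop:rough} and Lemma~\ref{lem:forms}(1), their sum vanishes on the constant function $1$. A non-negative distribution of total mass zero is zero. So both vanish, and Lemma~\ref{lem:Phi}(2) gives $P=1$ almost everywhere.
\end{proof}

\section{Euler--Lagrange equations and regularity}\label{sec:EL}

In this section $g$ and $f$ are as in Theorem~\ref{thm:A}. Fix an isometric embedding $(N,\gamma)\subset\mathbb R^K$, with second fundamental form $A$ and nearest point projection $\pi$.

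\begin{prop}\label{prop:EL}
The following equations hold weakly:
\begin{equation}\label{eq:EL}
\Ric_g=f^*\gamma,\qquad \Delta_gf=\Tr_gA(df,df).
\end{equation}
\end{prop}

\begin{proof}
Let $h$ be a symmetric $2$-tensor of class $W^{1,p}$, and let $X\colon M\to\mathbb R^K$ be Lipschitz. For small $|t|$ put
\[
g_t=g+th,\qquad f_t=\pi(f+tX),\qquad P_t=P(g_t,f_t),\qquad Q_t=Q_{g_t,f_t}.
\]
The maps $f_t$ are essential and Lipschitz, so no $Q_t$ is coercive by Proposition~\ref{prop:rough}.

Since $P_0=1$ and $df$ is bounded, $\|P_t-1\|_{L^\infty}\le C|t|$. By Lemma~\ref{lem:Phi}(1),
\[
\bigl\|\Phi(P_t)-|df_t|^2_{g_t,\gamma}\bigr\|_{L^\infty}\le Ct^2 .
\]
Together with Facts~\ref{facts}(3), this gives $\|Q_t-Q_0\|\le C|t|$ and $Q_t(1)=\mathcal S(g_t,f_t)+O(t^2)$. Here the first term of \eqref{eq:action} is read as $\langle\!\langle\scal_g,1\rangle\!\rangle$.

By Proposition~\ref{prop:equality}, we have $\mathcal S(g,f)=0$ and Lemma~\ref{lem:forms}(2) applies. So $\mathcal S(g_t,f_t)\le Ct^2$ for small $t$ of either sign. This function is differentiable in $t$, so its derivative at $0$ vanishes.

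For $h=0$ this is the weak harmonic map equation. For $X=0$, equation \eqref{eq:EH} gives
\[
0=-\langle\!\langle\Ric_g,h\rangle\!\rangle+\int_M\langle f^*\gamma,h\rangle_g\,d\mu_g
+\tfrac12\Bigl(\langle\!\langle\scal_g,\Tr_gh\rangle\!\rangle-\int_M|df|^2_{g,\gamma}\Tr_gh\,d\mu_g\Bigr),
\]
and the last bracket is zero by Proposition~\ref{prop:equality}.
\end{proof}

\begin{prop}\label{prop:regular}
In every harmonic chart, $g$ and $f$ are smooth. The transition maps between harmonic charts are smooth.
\end{prop}

\begin{proof}
By Facts~\ref{facts}(1) and (5), the equations \eqref{eq:EL} take the form
\begin{align}
\partial_a(g^{ab}\partial_bg_{ij})&=-2(f^*\gamma)_{ij}+q_{ij}(g,\partial g),\label{eq:ell1}\\
\partial_a(\sqrt{\det g}\,g^{ab}\partial_bf)&=\sqrt{\det g}\,g^{ab}A(\partial_af,\partial_bf)\label{eq:ell2}
\end{align}
in a harmonic chart. These are diagonal divergence form equations with H\"older continuous coefficients. We use the interior $L^q$ and Schauder theory for such equations \cite[Chapters~5 and~7]{GM12}.

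Suppose that $\partial g\in L^q_{\mathrm{loc}}$ for some $q\ge p$. Since $df$ is bounded, the right side of \eqref{eq:ell1} lies in $L^{q/2}_{\mathrm{loc}}$. If $q<2m$, it follows that $\partial g\in L^{q'}_{\mathrm{loc}}$, where
\[
\frac1{q'}=\frac2q-\frac1m\le\frac1q-\Bigl(\frac1m-\frac1p\Bigr).
\]
If $q\ge2m$, the same holds for every finite $q'$. After finitely many steps $\partial g$ lies in every $L^q_{\mathrm{loc}}$ with $q<\infty$, and then $g\in C^{1,\alpha}_{\mathrm{loc}}$. The right side of \eqref{eq:ell2} is bounded, so $f\in C^{1,\alpha}_{\mathrm{loc}}$ as well.

If $g,f\in C^{k,\alpha}_{\mathrm{loc}}$ with $k\ge1$, then both right sides lie in $C^{k-1,\alpha}_{\mathrm{loc}}$, and so $g,f\in C^{k+1,\alpha}_{\mathrm{loc}}$. This proves smoothness. The components of a transition map are harmonic functions for a smooth metric, so they are smooth.
\end{proof}

\section{The flow for continuous metrics}\label{sec:flow}

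In this section $g$ and $f$ are as in Theorem~\ref{thm:B}.

\subsection{The coupled flow}

Let $g_0$ be a smooth background metric. For time-dependent metrics $G$ and maps $u\colon M\to N$, consider
\begin{equation}\label{eq:flow}
\partial_tG=-2\Ric_G+2u^*\gamma+\mathcal L_WG,\qquad
\partial_tu=\tau+du(W).
\end{equation}
Here $\tau$ is the tension field of $u\colon(M,G)\to(N,\gamma)$, and $W^k=G^{ij}(\Gamma(G)-\Gamma(g_0))^k_{ij}$. This is the flow of \cite{Mul12}, with coupling constant one, in DeTurck's gauge. Using the embedding $(N,\gamma)\subset\mathbb R^K$ and the operator $L=\partial_t-G^{ab}\nabla^0_a\nabla^0_b$, it reads
\begin{equation}\label{eq:flow2}
\begin{aligned}
LG&=G^{-1}*G^{-1}*\nabla^0G*\nabla^0G+G^{-1}*G*\operatorname{Rm}_{g_0}+2u^*\gamma,\\
Lu&=-G^{ab}A(\partial_au,\partial_bu).
\end{aligned}
\end{equation}
This system is strictly parabolic.

Put $e=|du|^2_{G,\gamma}$ and $S=\scal_G-e$. We use the following evolution equations from \cite[Section~4]{Mul12}:
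\begin{align}
(\partial_t-W-\Delta_G)\,S&=2|\Ric_G-u^*\gamma|^2+2|\tau|^2,\label{eq:S}\\
(\partial_t-W-\Delta_G)\,e&\le C_Ne^2,\label{eq:e}
\end{align}
where $C_N$ depends only on the curvature of $\gamma$. Also $\partial_t\,d\mu_G=(\Div W-S)\,d\mu_G$.

Let $g_j\to g$ be smooth metrics with $\scal_{g_j}\ge\scal_N\circ f-o(1)$. Construct $f_j$ as in the proof of Proposition~\ref{prop:rough}, using an isometric embedding of $(N,g_N)$. Since $g$ is continuous and the operator norm is convex, $P(g_j,f_j)\le1+o(1)$ uniformly. Hence the initial value of $S$ for the data $(g_j,f_j)$ satisfies
\begin{equation}\label{eq:initial}
S_j(0)\ge-\epsilon_j,\qquad
\liminf_{j\to\infty}S_j(0)\ge w:=\Tr\bigl(\Ric_N(1-P(g,f))\bigr)\ge0\quad\text{almost everywhere},
\end{equation}
for some positive $\epsilon_j\to0$.

\subsection{Uniform estimates}

The next lemma adapts the estimates of Simon \cite{Sim02} to the coupled system.

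\begin{lem}\label{lem:flow}
For a suitable $g_0$ there is $T>0$ such that, for large $j$, the solution $(G_j,u_j)$ of \eqref{eq:flow} with initial data $(g_j,f_j)$ exists on $[0,T]$. A subsequence converges smoothly on compact subsets of $M\times(0,T]$ to a solution $(G,u)$. Moreover, $G(t)\to g$ and $u(t)\to f$ uniformly as $t\to0$.
\end{lem}

\begin{proof}
Let $\eta>0$ be small, depending only on $m$, and choose $g_0$ with $|g-g_0|<\eta$. Norms are taken with respect to $g_0$. We drop the index $j$ from the solution; all constants are independent of $j$.

By \eqref{eq:e} and the maximum principle, $e$ stays bounded on a fixed time interval, for as long as the solution exists. So, while $|G-g_0|\le2\eta$, equation \eqref{eq:flow2} gives
\begin{equation}\label{eq:Lbounds}
|LG|\le C_m|\nabla^0G|^2+C,\qquad |Lu|\le C,
\end{equation}
where $C_m$ depends only on $m$.

Let $\tilde g$ be a smooth metric with $|\tilde g-g_0|\le2\eta$, and put $h=G-\tilde g$. Then $|h|\le4\eta$, and for small $\eta$
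\[
L|h|^2\le-|\nabla^0h|^2+4C_m|h|\,|\nabla^0h|^2+C(\tilde g)\le C(\tilde g).
\]
Likewise $|L(u-\tilde f)|\le C(\tilde f)$ for any smooth $\tilde f\colon M\to\mathbb R^K$. The maximum principle gives
\begin{equation}\label{eq:C0}
\|G(t)-\tilde g\|_\infty^2\le\|g_j-\tilde g\|_\infty^2+C(\tilde g)\,t,\qquad
\|u(t)-\tilde f\|_\infty\le\|f_j-\tilde f\|_\infty+C(\tilde f)\,t .
\end{equation}
Taking $\tilde g=g_0$ shows that $|G-g_0|<2\eta$ persists up to a fixed time $T$.

Next put $\beta(t)=\sup_{0<s\le t}\sqrt s\,\|\nabla^0G(s)\|_\infty$. This function is continuous and tends to $0$ as $t\to0$. Suppose that $\beta(t)\le1$. For $s\le t$, rescale the cylinder $B_{\sqrt s}(x)\times[s/2,s]$ to unit size, using normal coordinates of $g_0$. If $T$ is small, the leading coefficients of $L$ are within $O(\eta)$ of the identity there. So the interior $W^{2,1}_q$-estimate with $q=m+3$ holds with a constant depending only on $m$. Applying it to $G-g_0$, and using \eqref{eq:Lbounds} and the Sobolev embedding, we get
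\[
\beta(t)\le C_m'\bigl(\eta+\beta(t)^2\bigr)+Ct
\]
with $C'_m\ge1$ depending only on $m$. For small $\eta$ and $T$, the function $\beta$ therefore never reaches $1/(2C_m')$.

Thus $LG$ and $Lu$ are bounded on $[t_0,T]$ for each $t_0>0$. The $W^{2,1}_q$-estimate gives H\"older bounds on $\nabla^0G$ and $du$, and Schauder estimates then bound all derivatives away from $t=0$. This proves existence up to time $T$ and subconvergence. For the last statement, let $j\to\infty$ in \eqref{eq:C0} and take $\tilde g$ and $\tilde f$ arbitrarily close to $g$ and $f$.
\end{proof}

\subsection{The flow is stationary}

\begin{prop}\label{prop:static}
Put $\bar g=G(T)$ and $\bar f=u(T)$. Then $\bar f\colon(M,\bar g)\to(N,g_N)$ is a Riemannian submersion with $\Ric_{\bar g}=\bar f^*\Ric_N$. There is a distance preserving homeomorphism $\psi\colon(M,g)\to(M,\bar g)$ with $f=\bar f\circ\psi$.
\end{prop}

\begin{proof}
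By \eqref{eq:S} and \eqref{eq:initial}, $S_j\ge-\epsilon_j$ on $M\times[0,T]$. So the limit has $S\ge0$. For $t>0$ the map $u(t)$ is smooth and homotopic to $f$. By Proposition~\ref{prop:smooth}, the form
\[
Q^E_{G(t),u(t)}(v)=\int_M\bigl(4|dv|^2+S\,v^2\bigr)\,d\mu_{G(t)}
\]
is not coercive. Lemma~\ref{lem:forms}(1) gives $S\equiv0$ on $M\times(0,T]$. By \eqref{eq:S}, $\Ric_G=u^*\gamma$ and $\tau=0$.

So \eqref{eq:flow} reduces to $\partial_tG=\mathcal L_WG$ and $\partial_tu=du(W)$. Integrating $W$ backwards from $T$ gives diffeomorphisms $\psi_t$ with
\[
G(t)=\psi_t^*\bar g,\qquad u(t)=\bar f\circ\psi_t .
\]
Since $G(t)\to g$ uniformly, the maps $\psi_t$ and their inverses are uniformly Lipschitz. Along a sequence $t\to0$, the $\psi_t$ converge to a distance preserving homeomorphism $\psi$ with $f=\bar f\circ\psi$. In particular $\bar f$ is $1$-Lipschitz. We also get $\vol(M,\bar g)=\vol(M,g)$.

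It remains to show that $P(\bar g,\bar f)=1$. By \eqref{eq:S}, the formula for $\partial_t\,d\mu_G$, and $S_j\ge-\epsilon_j$,
\[
\frac{d}{dt}\int_Me^{-S_j}\,d\mu_{G_j}\le\int_M\bigl(-|dS_j|^2-S_j\bigr)e^{-S_j}\,d\mu_{G_j}\le\epsilon_j\int_Me^{-S_j}\,d\mu_{G_j}.
\]
Integrate over $[0,T]$ and let $j\to\infty$. The functions $e^{-S_j(0)}$ are uniformly bounded, so Fatou's lemma and \eqref{eq:initial} give
\[
\vol(M,\bar g)\le\int_Me^{-w}\,d\mu_g .
\]
As the volumes agree, $w=0$ almost everywhere. Since $\Ric_N>0$ and $P(g,f)\le1$, this means $P(g,f)=1$ almost everywhere.

At almost every point $x$, the map $\psi$ is differentiable and $d\psi$ does not increase lengths. By the chain rule, $1=P(g,f)(x)\le P(\bar g,\bar f)(\psi(x))\le1$. So $P(\bar g,\bar f)=1$ on a dense set, and hence everywhere.
\end{proof}

\section{Completing the proofs of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
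By Proposition~\ref{prop:regular}, the harmonic charts form a smooth atlas in which $g$ and $f$ are smooth. By Proposition~\ref{prop:equality}, $f$ is a Riemannian submersion, and by Proposition~\ref{prop:EL}, $\Ric_g=f^*\Ric_N$. Lemma~\ref{lem:split} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Lemma~\ref{lem:split} to the map $\bar f=f\circ\psi^{-1}$ of Proposition~\ref{prop:static}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
In (1), the map $f$ is essential by (I) for even $n$ and by (II) for odd $n$, so Theorem~\ref{thm:B} applies. The horizontal leaves of a local product projection cover the base. Since $S^n$ is simply connected, the product is global.

In (2), take $f$ to be the identity. The number in (III) is then the Todd genus of $N$, which equals $1$ by the Kodaira vanishing theorem. So $f$ is essential. The proof of Proposition~\ref{prop:static} gives $P(g,f)=1$ almost everywhere, and $g=g_N$ follows by continuity.
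\end{proof}

\end{document}
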